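# The BLM realization of the quantum queer supergroup: closed formulas, integral form and canonical basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Gu, Li and Wan realized $U_v(\mathfrak q_n)$ over $\mathbb Q(v)$ inside a product of queer $q$-Schur superalgebras. We strengthen this theorem in three ways. We give closed multiplication formulas for all even and odd root vectors, with no SDP hypothesis. We realize the Lusztig form over $\mathbb Z[v,v^{-1}]$ and determine the kernel of the realization over every field. We construct compatible canonical bases of the modified quantum queer supergroup and of all queer $q$-Schur superalgebras. We also show that the double centralizer property can fail at roots of unity.

## 1. Introduction

### Setting

Fix $n\ge2$. Put $\mathcal Z=\mathbb Z[v,v^{-1}]$, $q=v^2$, $z=v-v^{-1}$, $[m]=(v^m-v^{-m})/z$ and $x^{(m)}=x^m/[m]!$. The ground field is $\mathbb Q(v)$ unless stated otherwise.

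The Hecke–Clifford superalgebra $\mathcal H_r$ has even generators $H_t=v^{-1}T_t$ $(1\le t<r)$ satisfying the braid relations, and anticommuting odd generators $c_1,\dots,c_r$. The other relations are
$$(H_t-v)(H_t+v^{-1})=0,\quad c_t^2=-1,\quad H_tc_t=c_{t+1}H_t,\quad H_tc_s=c_sH_t\ \ (s\ne t,t+1).$$
For $\lambda\in\mathbb N^n$ with sum $r$, let $x_\lambda=\sum_{w\in\mathfrak S_\lambda}T_w$. The (twisted) queer $q$-Schur superalgebra $\mathcal Q_r$ is spanned by the homogeneous linear endomorphisms $\phi$ of $\bigoplus_\lambda x_\lambda\mathcal H_r$ with $\phi(mh)=(-1)^{|\phi||h|}\phi(m)h$. Write $1_\lambda$ for the projection onto $x_\lambda\mathcal H_r$.

Let $\mathcal M$ be the set of pairs $A=(A^0|A^1)$ with $A^0\in M_n(\mathbb N)$ and $A^1\in M_n(\{0,1\})$. Put $a_{ik}=a^0_{ik}+a^1_{ik}$ and $p(A)=\sum a^1_{ik}$. Let $\operatorname{ro}A$, $\operatorname{co}A$ and $|A|$ be the row sums, column sums and total sum of $(a_{ik})$.

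For $\lambda=\operatorname{ro}A$ and $\mu=\operatorname{co}A$, define $\Phi_A\in\mathcal Q_{|A|}1_\mu$ by
$$\Phi_A(x_\mu)=x_\lambda T_{d_A}c_A\sum_wT_w .$$
Here:

- $d_A$ is the shortest permutation carrying the word $1^{\lambda_1}\cdots n^{\lambda_n}$ to $1^{a_{11}}\cdots n^{a_{n1}}1^{a_{12}}\cdots n^{a_{nn}}$.
- $w$ runs over the shortest representatives of $\mathfrak S_{\mathbf a}\backslash\mathfrak S_\mu$, where $\mathbf a=(a_{11},\dots,a_{n1},a_{12},\dots,a_{nn})$.
- $c_A$ is the ordered product of the elements $\sum_{t=\alpha}^\beta q^{\beta-t}c_t$ over the blocks $[\alpha,\beta]$ of $\mathbf a$ for which $a^1_{ik}=1$.

Du and Wan proved that the $\Phi_A$ with $|A|=r$ form a basis of $\mathcal Q_r$, also when the ground ring is $\mathbb Z[q^{\pm1}]$ or $\mathcal Z$ ([DW, Theorem 5.3]; see [DGLW1, Proposition 3.2] for the twist). Put
$$[A]=v^{-\partial(A)}\Phi_A,\qquad \partial(A)=\sum_{i\ge j,\ k<l}a_{ik}a_{jl}+\sum_{i,k}a^0_{ik}a^1_{ik}.$$

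Let $\mathcal M^0\subset\mathcal M$ consist of the pairs in which $A^0$ has zero diagonal. Write $O=(0|0)$ and $A+\lambda=(A^0+\operatorname{diag}\lambda\,|\,A^1)$. Let $\mathcal F=\mathbb Q(v)[v^{\pm\lambda_1},\dots,v^{\pm\lambda_n}]$, regarded as a ring of functions of $\lambda\in\mathbb Z^n$. For $A\in\mathcal M^0$ and $f\in\mathcal F$ set
$$A\langle f\rangle=\sum_{\lambda\in\mathbb N^n}f(\lambda)[A+\lambda]\in\prod_{r\ge0}\mathcal Q_r .$$
Note that $\partial(A+\lambda)$ is an integral affine function of $\lambda$.

Let $U=U_v(\mathfrak q_n)$ be Olshanski's superalgebra [Ol], with generators as in [DGLW1, Definition 3.5]. The even generators $K_i^{\pm1},E_j,F_j$ satisfy the relations of $U_v(\mathfrak{gl}_n)$. The odd generators are $K_{\bar i},E_{\bar j},F_{\bar j}$. The even generators together with $K_{\bar n}$ generate $U$ [DGLW1, Remark 3.6]. We write $\mathbf e_{ij}$ for matrix units.

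**Theorem** (Du–Gu–Li–Wan [DGLW1, Theorems 7.4 and 9.3], [DGLW3]). *There is a superalgebra isomorphism from $U$ onto $\bigoplus_{A\in\mathcal M^0}A\langle\mathcal F\rangle$ given by*
$$K_i\mapsto O\langle v^{\lambda_i}\rangle,\quad E_j\mapsto(\mathbf e_{j,j+1}|0)\langle1\rangle,\quad F_j\mapsto(\mathbf e_{j+1,j}|0)\langle1\rangle,$$
$$K_{\bar i}\mapsto(0|\mathbf e_{ii})\langle1\rangle,\quad E_{\bar j}\mapsto(0|\mathbf e_{j,j+1})\langle1\rangle,\quad F_{\bar j}\mapsto(0|\mathbf e_{j+1,j})\langle1\rangle .$$

We use this theorem to identify $U$ with its image. The Lusztig form $U_{\mathcal Z}$ is the $\mathcal Z$-subalgebra generated by the odd generators and all $K_i^{\pm1}$, $E_j^{(m)}$, $F_j^{(m)}$ and ${K_i\brack m}=O\langle{\lambda_i\brack m}\rangle$.

### Best previous results

Complete multiplication formulas in this realization are known for $K_i,E_j,F_j$ and $K_{\bar n}$ [DGLW3]. For the other odd generators, closed formulas are known under the "SDP condition" on the matrix, or up to an undetermined tail [DGLW2]. The lack of complete formulas is emphasized in [DGLW3, §1.5].

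On the integral side, Gu–Li–Lin [GLL] treated $v=1$. Chen–Li–Zhu [CLZ] gave a PBW basis and a presentation of $U_{\mathcal Z}$, and proved that it surjects onto each integral queer $q$-Schur superalgebra. Fu–Sun [FS] gave presentations of the specialized and modified forms and of the Schur superalgebras, and constructed Frobenius morphisms.

Crystal bases of polynomial representations are known [GJKKK]. A canonical basis for the modified supergroup is proposed as future work in [DGLW3, §1.6].

### New results

To my knowledge the following four theorems are new.

**Theorem A (closed formulas).** *There are elements $X_{ab}\in U_{\mathcal Z}$, $1\le b<a\le2n$, consisting of the $K_{\bar i}$ and of one even and one odd root vector for each root. Up to signs and factors $K_j^{\pm1}$ they include all $E_j,F_j,E_{\bar j},F_{\bar j}$. For every $A$ and $f$, the products $X_{ab}[A]$ and $X_{ab}\,A\langle f\rangle$ are given by the non-recursive formulas of Theorem 3.1 and (3.6).*

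**Theorem B (integral realization).**

1. *$U_{\mathcal Z}$ has the $\mathcal Z$-basis*
$$\sum_{\lambda\in\mathbb N^n}v^{\mathbf j\cdot\lambda}\prod_i{\lambda_i\brack t_i}\,[A+\lambda],\qquad A\in\mathcal M^0,\ \mathbf j\in\{0,1\}^n,\ \mathbf t\in\mathbb N^n .$$
2. *Let $U^{\rm ev}$ be the set of elements of $U$ whose coefficients on all the $\Phi_A$ lie in $\mathbb Z[q^{\pm1}]$. Then $U_{\mathcal Z}=\sum_{\mathbf j\in\mathbb Z^n}\mathcal ZK^{\mathbf j}U^{\rm ev}$, where $K^{\mathbf j}=\prod K_i^{j_i}$.*
3. *Specialize $v$ to $\zeta\in\Bbbk^\times$, where $\Bbbk$ is any field. The map $U_\Bbbk\to\prod_r\mathcal Q_{r,\Bbbk}$ is injective unless $\zeta$ has finite odd order $l$. In that case its kernel is generated by the central elements $K_i^l-1$.*

Here the subscript $\Bbbk$ means base change from $\mathcal Z$. Let $\dot U$ and $\dot U_{\mathcal Z}$ be the modified forms, recalled in §5. Put $\widetilde{\mathcal M}=\{A+\lambda:A\in\mathcal M^0,\ \lambda\in\mathbb Z^n\}$ and
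$$\eta(A)=\sum_{i,k}a^1_{ik}\Big(\sum_{l>k}a_{il}-\sum_{j>i}a_{jk}\Big).$$

**Theorem C (canonical bases).**

1. *$\dot U_{\mathcal Z}$ has a $\mathcal Z$-basis $[A]$, $A\in\widetilde{\mathcal M}$. The natural map $\dot U\to\mathcal Q_r$ sends $[A]$ to $[A]$ if $A\in\mathcal M$ and $|A|=r$, and to $0$ otherwise.*
2. *There is a ring involution $\psi$ of $U$ that inverts $v$ and the $K_i$ and fixes $E_j,F_j,K_{\bar n}$. It preserves $U_{\mathcal Z}$ and induces compatible involutions of $\dot U_{\mathcal Z}$ and $\mathcal Q_r$.*
3. *Put $N_A=v^{\eta(A)}[A]$. Both in $\dot U_{\mathcal Z}$ and in the $\mathcal Z$-form of $\mathcal Q_r$ there are unique $\psi$-invariant elements*
$$\{A\}\in N_A+\sum_Cv^{-1}\mathbb Z[v^{-1}]N_C,$$
*and they form a $\mathcal Z$-basis. The map $\dot U\to\mathcal Q_r$ sends $\{A\}$ to $\{A\}$ if $A\in\mathcal M$ and $|A|=r$, and to $0$ otherwise. The $\{A\}$ with $A^1=0$ are the canonical basis of [BLM] for $\mathfrak{gl}_n$.*

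No positivity is claimed for these bases.

**Theorem D (failure of the double centralizer property).** *Specialize $v$ to $\zeta\in\Bbbk^\times$. Suppose there is a least positive integer $l$ with $[l]=0$ in $\Bbbk$, and that $l\ge3$. If $nl\le r<\binom{n+2}2$, then $\mathcal H_{r,\Bbbk}$ does not surject onto the supercommutant of $U_\Bbbk$ on tensor space. Such an $r$ exists whenever $n\ge2l-3$.*

**Sources of ideas.** The operators $\ell_{ab}$ below are entries of a monodromy matrix for Olshanski's $R$-matrix [Ol]. Tensor powers of a quantum symmetric superalgebra were used to model the regular representation in [DLZ]. The basis in Theorem B follows Fu's basis for $\mathfrak{gl}_n$ [Fu], and the stabilization scheme is that of [BLM]. The dimension comparison in Theorem D was used for $GL(m|n)$ in [CEKO]. The key point for Theorem C is that the bar involution fixing $c_r$ is triangular for a Bruhat order of type $B$.

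## 2. A polynomial model for the Du–Wan basis

Let $I=\{1,\dots,2n\}$ and $a'=2n+1-a$, so that
$$I=\{1<\dots<n<n'<\dots<1'\}.$$
For $1\le i\le n$, define the *parity* by $|i|=0$, $|i'|=1$, and the *row* by $\rho(i)=\rho(i')=i$. Let $V$ have basis $e_a$, $a\in I$. For a word $u\in I^r$ put $e_u=e_{u_1}\otimes\dots\otimes e_{u_r}$.

The elements $x_\lambda H_dc_{t_1}\cdots c_{t_p}$, with $d$ shortest in $\mathfrak S_\lambda d$ and $t_1<\dots<t_p$, form a basis of $x_\lambda\mathcal H_r$. We identify $\bigoplus x_\lambda\mathcal H_r$ with $V^{\otimes r}$ as follows. The element $e_\lambda=v^{-\sum_i\binom{\lambda_i}2}x_\lambda$ corresponds to the word $1^{\lambda_1}\cdots n^{\lambda_n}$. Then $H_d$ permutes its places, and $c_{t_1}\cdots c_{t_p}$ primes the letters in places $t_1,\dots,t_p$. For $w\in V^{\otimes r}$ and $t\le r$ this gives
$$(e_a\otimes w)c_{t+1}=e_a\otimes wc_t,\qquad(w\otimes e_b)c_t=(-1)^{|b|}wc_t\otimes e_b. \tag{2.1}$$
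The element $H_t$ acts on places $t,t+1$ by
$$(e_a\otimes e_b)H=\chi_{ab}\,e_b\otimes e_a+z\,\mathbf 1_{a>b}\,e_a\otimes e_b+(-1)^{|a|}z\,\mathbf 1_{a>b'}\,e_{a'}\otimes e_{b'}. \tag{2.2}$$
Here $\chi_{ab}=(-1)^{|a||b|}$ if $\rho(a)\ne\rho(b)$, while $\chi_{ii}=\chi_{ii'}=v$ and $\chi_{i'i}=-\chi_{i'i'}=v^{-1}$. For unprimed letters, (2.2) is the usual Hecke action. The other three cases follow from it by the identities
$$c_2H_1=H_1c_1,\quad c_1H_1=H_1c_2+z(c_1-c_2),\quad c_1c_2H_1=-H_1c_1c_2+zc_1c_2-z .$$

Let $S=\bigoplus S^m$ be the quotient of the tensor algebra of $V$ by the ideal generated by $V^{\otimes2}(H-v)$. Let $y_a$ be the image of $e_a$, and put $\theta_i=y_{i'}$. By (2.2), for $i<j$,
$$\begin{aligned}
y_jy_i&=vy_iy_j, & y_j\theta_i&=v^{-1}\theta_iy_j+zy_i\theta_j, & \theta_iy_i&=y_i\theta_i,\\
\theta_jy_i&=vy_i\theta_j, & \theta_j\theta_i&=-v^{-1}\theta_i\theta_j-zy_iy_j, & \theta_i^2&=-zy_i^{(2)},
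\end{aligned}\tag{2.3}$$
where the last column holds for all $i$. Each term on the right either reorders the letters on the left, or has the same rows and a smaller sum of letters in $I$. Hence the ordered monomials $y_1^{(s_1)}\theta_1^{p_1}\cdots y_n^{(s_n)}\theta_n^{p_n}$, with $p_i\in\{0,1\}$, span $S$.

For $A\in\mathcal M$ put
$$y^A=\bigotimes_{k=1}^n\ y_1^{(a^0_{1k})}\theta_1^{a^1_{1k}}\cdots y_n^{(a^0_{nk})}\theta_n^{a^1_{nk}}\in S^{\otimes n}.$$
Let $\pi_\mu:V^{\otimes r}\to S^\mu=S^{\mu_1}\otimes\dots\otimes S^{\mu_n}$ be the projection.

**Lemma 2.1.** *The map $\Theta:\mathcal Q_r1_\mu\to S^\mu$ given by $\Theta(\phi)=\pi_\mu(\phi(e_\mu))/\prod_k[\mu_k]!$ is a linear isomorphism, and $\Theta([A])=y^A$.*

*Proof.* The vector $\phi(e_\mu)$ determines $\phi$, and it is a $v$-eigenvector of every $H_t$ with $s_t\in\mathfrak S_\mu$. The Hecke algebra of $\mathfrak S_\mu$ is semisimple, so $\pi_\mu$ is injective on such vectors. It remains to compute $\Theta([A])$.

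Put $R=\sum_i\sum_{k<l}a_{ik}a_{il}$ and $C=\sum_k\sum_{i>j}a_{ik}a_{jk}$. In $\pi_\mu(\Phi_A(e_\mu))$ the factors contribute as follows.

- The normalizations of $e_\lambda$ and $e_\mu$ give $v^{R-C}$.
- $T_{d_A}$ permutes the word and gives $v^{\ell(d_A)}$, where $\ell(d_A)=\sum_{i>j,\,k<l}a_{ik}a_{jl}$.
- A factor of $c_A$ replaces $y_i^m$ by $v^{m-1}[m]\,y_i^{m-1}\theta_i$.
- $\sum T_w$ gives $\sum q^{\ell(w)}=v^C\prod[\mu_k]!/\prod[a_{ik}]!$.

Thus $\Theta(\Phi_A)=v^{\partial(A)}y^A$. ∎

We identify $[A]$ with $y^A$ from now on. The lemma also shows that the ordered monomials are a basis of $S$. So $S=D_1\otimes\dots\otimes D_n$ as a vector space, where $D_i$ is the subalgebra generated by $y_i,\theta_i$. Each $D_i$ is a copy of the commutative algebra
$$D=\mathbb Q(v)[y,\theta]/(\theta^2+zy^{(2)}).$$
Every cell of the matrix $A$ thus carries one copy of $D$.

## 3. Closed multiplication formulas

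Define operators $\ell_{ab}$ on $V^{\otimes r}$ by
$$(e_a\otimes w)H_1H_2\cdots H_r=\sum_b\ell_{ab}(w)\otimes e_b .$$
Directly from the definition,
$$\ell_{ab}(w_1\otimes w_2)=\sum_c\ell_{ac}(w_1)\otimes\ell_{cb}(w_2). \tag{3.1}$$
By (2.2), the nonzero values on letters are
$$\ell_{aa}(e_c)=\chi_{ac}e_c,\qquad\ell_{ab}(e_b)=ze_a,\qquad\ell_{ab}(e_{b'})=(-1)^{|a|}ze_{a'}\quad(a>b). \tag{3.2}$$
In particular $\ell_{ab}=0$ for $a<b$. If $P(w)=(-1)^{|w|}w$, then $\ell_{ii}=K_i$ and $\ell_{i'i'}=K_i^{-1}P$.

Conjugation by $H_1\cdots H_r$ sends $H_t$ to $H_{t+1}$ for $t<r$, and $c_t$ to $c_{t+1}$ for $t\le r$. Hence $\ell_{ab}$ commutes with the $H_t$ and descends to $S$. By (2.1) it satisfies $\ell_{ab}(wc_t)=(-1)^{|b|}\ell_{ab}(w)c_t$. Therefore
$$X_{ab}=z^{-1}\ell_{ab}P^{|a|}\qquad(a>b)$$
is an element of $\prod_r\mathcal Q_r$, of parity $|a|+|b|$.

Define operators on $D$ by the following table, in which $y^{(-1)}=0$.

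| operator | image of $y^{(s)}$ | image of $y^{(s)}\theta$ |
|---|---|---|
| $\sigma$ | $y^{(s)}$ | $-y^{(s)}\theta$ |
| $\kappa$ | $v^sy^{(s)}$ | $v^{s+1}y^{(s)}\theta$ |
| $\nu$ | $v^sy^{(s)}$ | $v^{s-1}y^{(s)}\theta$ |
| $y$ | $[s+1]y^{(s+1)}$ | $[s+1]y^{(s+1)}\theta$ |
| $\theta$ | $y^{(s)}\theta$ | $-z\frac{[s+1][s+2]}{[2]}y^{(s+2)}$ |
| $g$ | $y^{(s-1)}\theta$ | $-\frac{[2s+2]}{[2]}y^{(s+1)}$ |
| $d_+$ | $v^{s-1}y^{(s-1)}$ | $v^{s-1}y^{(s-1)}\theta$ |
| $d_-$ | $y^{(s-1)}$ | $vy^{(s-1)}\theta$ |
| $\delta_+$ | $0$ | $v^{2s}y^{(s)}$ |
| $\delta_-$ | $0$ | $v^{-s}y^{(s)}$ |
| $t_\pm$ | $0$ | $zv^{\pm s}[s+1]y^{(s+1)}$ |

Put
$$M^+=\begin{pmatrix}\nu&t_+\\-t_+&\sigma\nu\end{pmatrix},\qquad M^-=\begin{pmatrix}\sigma\nu^{-1}&t_-\\t_-&\nu^{-1}\end{pmatrix},\qquad Y=(y\sigma\kappa^{-1},\ \theta\sigma\kappa^{-1}).$$
A subscript $i$ means that the operator acts on $D_i$. Write $\sigma_{<i}=\prod_{k<i}\sigma_k$ and $\sigma_{>i}=\prod_{k>i}\sigma_k$. All tensor products of operators are ordinary ones, with no implicit signs.

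**Theorem 3.1.** *For all $a>b$ and all $A\in\mathcal M$,*
$$X_{ab}[A]=\frac{(-1)^{|a|p(A)}}z\sum_{a=b_0\ge b_1\ge\dots\ge b_n=b}\big(\ell_{b_0b_1}\otimes\dots\otimes\ell_{b_{n-1}b_n}\big)y^A. \tag{3.3}$$
*The operators on a single column $S=D_1\otimes\dots\otimes D_n$ are*
$$\ell_{ii}=\kappa_i,\qquad\ell_{i'i'}=\sigma_1\cdots\sigma_n\kappa_i^{-1},\qquad\ell_{i'i}=z\,\sigma_{<i}\,g_i;$$
*for $j<i$,*
$$\ell_{ij}=z\,(d_+,\ \delta_+)_j\,M^+_{j+1}\cdots M^+_{i-1}\binom y\theta_i,\qquad
\ell_{i'j}=z\,\sigma_{<j}\,(\delta_+\sigma,\ d_+\sigma)_j\,M^+_{j+1}\cdots M^+_{i-1}\binom y\theta_i;$$
*and for $i<j$,*
$$\ell_{i'j}=z\,\sigma_{<i}\,Y_iM^-_{i+1}\cdots M^-_{j-1}\binom{-\delta_-}{d_-}_j,\qquad
\ell_{i'j'}=z\,\sigma_{<i}\sigma_{>j}\,Y_iM^-_{i+1}\cdots M^-_{j-1}\binom{-\sigma d_-}{\delta_-}_j .$$

*Proof.* Formula (3.3) follows from Lemma 2.1 and (3.1). The formulas for $\ell_{aa}$ are immediate.

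Let $a>b$, $i=\rho(a)$ and $j=\rho(b)$, and let $f_k\in D_k$ be monomials. By (3.1) and (3.2), $\ell_{ab}(f_1\cdots f_n)$ is a sum over weakly decreasing chains from $a$ to $b$. At a letter of row $k$, a chain can drop only to $k$ or $k'$.

Every member of the chain has row at least $\min(i,j)$, so there is no drop in $f_k$ for $k<\min(i,j)$. The last drop lands in row $j$, so there is no drop in $f_k$ for $k>j$. On the first group of factors $\ell_{aa}$ acts, and on the second $\ell_{bb}$ acts. This accounts for the signs $\sigma_{<}$ and $\sigma_{>}$.

*Case $i=j$.* We find $\ell_{i'i}(y_i^s)=z[s]y_i^{s-1}\theta_i$, and then
$$\ell_{i'i}(y_i^s\theta_i)=-zv^{-s}y_i^{s+1}+zv[s]y_i^{s-1}\theta_i^2=-z\frac{v^{s+1}+v^{-s-1}}{[2]}y_i^{s+1}.$$
This is the operator $zg$.

*Case $j<i$.* There is one drop, from $a$ to $j$, and it occurs in $f_j$. Using (2.3),
$$\ell_{aj}(y_j^s)=zv^{s-1}[s]y_j^{s-1}y_a,\qquad
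\ell_{aj}(\theta_jy_j^s)=(-1)^{|a|}z\big(v^{s-1}[s]y_j^{s-1}\theta_jy_a+v^{2s}y_j^sy_{a'}\big).$$
This gives the row vectors at position $j$. For $f\in D_k$ with $k<i$, the relations (2.3) give
$$\binom{y_if}{\theta_if}=M^+(f)\binom{y_i}{\theta_i}.$$
Moving the new letter through $f_{j+1},\dots,f_{i-1}$ proves both formulas.

*Case $i<j$.* Here $a=i'$, and there is no drop in $f_i$ because $i<b$. So $f_i$ is replaced by $\sigma\kappa^{-1}(f_i)$. On $D_j$, equations (3.1), (3.2) and (2.3) give
$$\begin{aligned}
\ell_{i'j'}(y_j^s)&=-z[s]y_iy_j^{s-1},&\ell_{i'j'}(\theta_jy_j^s)&=z\big(v[s]y_iy_j^{s-1}\theta_j+v^{-s}\theta_iy_j^s\big),\\
\ell_{i'j}(y_j^s)&=z[s]\theta_iy_j^{s-1},&\ell_{i'j}(\theta_jy_j^s)&=z\big(v[s]\theta_iy_j^{s-1}\theta_j-v^{-s}y_iy_j^s\big).
\end{aligned}$$
For the second line, use induction on $s$, the first case, and the expansions
$$\begin{aligned}
\ell_{i'j}(y_jf)&=y_j\ell_{i'j}(f)-zy_i\ell_{j'j}(f)+z\theta_i\ell_{jj}(f),\\
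\ell_{i'j}(\theta_jf)&=-\theta_j\ell_{i'j}(f)+z\theta_i\ell_{j'j}(f)-zy_i\ell_{jj}(f).
\end{aligned}$$
This gives the column vectors at position $j$.

We now add the factors $f_{j-1},f_{j-2},\dots$ one at a time. Let $k<j$ and $G=f_{k+1}\cdots f_j$. Suppose that $\ell_{i'b}(G)=z(y_iG_0+\theta_iG_1)$ for all $i\le k$, with $G_0,G_1$ independent of $i$. For $i<k$ and $f\in D_k$,
$$\ell_{i'b}(fG)=\sigma(f)\ell_{i'b}(G)+\ell_{i'k'}(f)\ell_{k'b}(G).$$
So it suffices to prove the identity of row vectors
$$\sigma(f)\,(y_i,\theta_i)+\ell_{i'k'}(f)\,(y_k,\theta_k)=(y_i,\theta_i)\,M^-(f). \tag{3.4}$$
By (2.3), $y_k^s\theta_i=v^{-s}\theta_iy_k^s+z[s]y_iy_k^{s-1}\theta_k$. For $f=y_k^s$ the left side of (3.4) is therefore $(v^{-s}y_if,\ v^{-s}\theta_if)$. For $f=\theta_ky_k^s$ it is
$$\big(-v^{1-s}y_if+zv^{-s}\theta_iy_k^{s+1},\ \ zv^{-s}y_iy_k^{s+1}+v^{1-s}\theta_if\big),$$
because the two terms containing $\theta_k^2$ cancel. Both agree with the right side. ∎

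We say that a chain in (3.3) *drops in column $k$* if $b_k<b_{k-1}$. Its term then vanishes unless the cell $(\rho(b_k),k)$ of $A$ is nonempty.

**The generators.** Apply (3.3) to a diagonal element $1_\mu$, with $|\rho(a)-\rho(b)|\le1$. The last drop must be in column $\rho(b)$. An earlier drop, in column $k<\rho(b)$, would land on $k<b$ or on $k'\ge a$, which is impossible. Evaluating the one remaining term gives
$$\begin{gathered}
K_{\bar i}=X_{i'i},\qquad F_j=K_j^{-1}X_{j+1,j},\qquad F_{\bar j}=K_j^{-1}X_{(j+1)',j},\\
E_j=-X_{j',(j+1)'}K_j,\qquad E_{\bar j}=X_{j',j+1}K_j .
\end{gathered}\tag{3.5}$$

**The formula in $U$.** Fix $A\in\mathcal M^0$ and expand the matrix products in (3.3). Each resulting term sends $[A+\lambda]$ to $\gamma(\lambda)[C+\lambda+\mathbf m]$. Here $C\in\mathcal M^0$ and $\mathbf m\in\mathbb Z^n$ do not depend on $\lambda$, and $\gamma\in\mathcal F$ is the product of the displayed scalars and table entries. Summing over these terms,
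$$X_{ab}\,A\langle f\rangle=\sum C\big\langle\gamma(\lambda-\mathbf m)f(\lambda-\mathbf m)\big\rangle. \tag{3.6}$$
Shifting the summation index creates no boundary terms. Indeed, every table entry that raises $s$ by $m>0$ vanishes at $s=-1,\dots,-m$.

Together with Lemma 4.2 below, this proves Theorem A.

**Example.** Let $n=2$, $B=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and $B_0=B-\mathbf e_{12}-\mathbf e_{21}$. The four chains $1'\ge b_1\ge1$ give
$$\begin{aligned}
K_{\bar1}[B|0]={}&v^b[B-\mathbf e_{11}|\mathbf e_{11}]+v^{-a}[B-\mathbf e_{12}|\mathbf e_{12}]\\
&+zv^{b-a-1}\big([d+1]\,[B_0+\mathbf e_{22}|\mathbf e_{11}]-[a+1]\,[B_0+\mathbf e_{11}|\mathbf e_{22}]\big).
\end{aligned}$$
Matrices with a negative entry contribute zero. The second line is the correction to the SDP formula. For $a=d=0$ and $b=c=1$, the identity is $c_1H_1=H_1c_2+z(c_1-c_2)$.

## 4. The integral realization

Grade $\mathcal F$ by $(\mathbb Z/2)^n$, giving $v^{\mathbf j\cdot\lambda}$ the degree $\mathbf j\bmod2$. Let $\mathcal I$ be the $\mathcal Z$-span of the homogeneous functions
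$$\beta_{\mathbf j,\mathbf t}=v^{\mathbf j\cdot\lambda}\prod_i{\lambda_i\brack t_i},\qquad\mathbf j\in\{0,1\}^n,\ \mathbf t\in\mathbb N^n .$$

**Lemma 4.1.**

1. *The $\beta_{\mathbf j,\mathbf t}$ form a basis of $\mathcal F$.*
2. *A homogeneous $f$ lies in $\mathcal I$ if and only if $f(\mathbb N^n)\subset\mathcal Z$, and then $f(\mathbb Z^n)\subset\mathcal Z$. Hence $\mathcal I$ is a translation-invariant ring containing all $v^{\mathbf j\cdot\lambda}$, $\mathbf j\in\mathbb Z^n$.*
3. *If $f\in\mathcal F$ and $f(\mathbb N^n)\subset\mathbb Z[q^{\pm1}]$, then $f\in\mathcal I$.*

*Proof.* In one variable, ${\lambda\brack t}$ is a Laurent polynomial in $v^\lambda$ with exponents $-t,-t+2,\dots,t$ and nonzero extreme coefficients. Fix a degree. For each $t$ exactly one $\beta_{j,t}$ has that degree, and increasing $t$ by one enlarges its range of exponents by exactly one element. This proves (1), after taking tensor products.

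For $\lambda\in\mathbb N^n$ we have $\beta_{\mathbf j,\mathbf t}(\lambda)=0$ unless $\lambda\ge\mathbf t$ componentwise, and $\beta_{\mathbf j,\mathbf t}(\mathbf t)$ is a power of $v$. So the coefficients of a homogeneous $f$ are obtained from its values by a triangular system over $\mathcal Z$ with unit diagonal. Gaussian binomials take values in $\mathcal Z$ on all of $\mathbb Z$. This proves (2).

For (3), write $f=\sum\gamma_{\mathbf j}(v)v^{\mathbf j\cdot\lambda}$. Substituting $-v$ for $v$ shows that $f=\sum\gamma_{\mathbf j}(-v)(-1)^{\mathbf j\cdot\lambda}v^{\mathbf j\cdot\lambda}$ on $\mathbb N^n$. Distinct characters of $\mathbb N^n$ are linearly independent, so $f$ is homogeneous of degree $0$. Now apply (2). ∎

For $i\ne j$ define the even root vector $R_{ij}$ to be $X_{ij}$ if $i>j$, and $X_{i'j'}$ if $i<j$. The odd root vector of the same weight is $X_{i'j}$.

**Lemma 4.2.** *All $X_{ab}$ and all $R_{ij}^{(m)}$ lie in $U_{\mathcal Z}$.*

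*Proof.* Let $\Omega=(H_2\cdots H_{r+1})(H_1\cdots H_r)$. The braid relations give $H_1\Omega=\Omega H_{r+1}$. Apply both sides to $e_a\otimes e_b\otimes w$ and compare the terms ending in $e_c\otimes e_b$. For $a>b>c$, (2.2) yields
$$\chi_{ab}\ell_{bc}\ell_{ab}+z\ell_{ac}\ell_{bb}+(-1)^{|a|}z\mathbf 1_{a>b'}\ell_{a'c}\ell_{b'b}
=\chi_{bc}\ell_{ab}\ell_{bc}-(-1)^{|c|}z\mathbf 1_{c'>b}\ell_{ac'}\ell_{bb'} .$$
In the two situations below, the last term on each side vanishes, either by its indicator or because $\ell_{kk'}=0$. We obtain
$$\begin{aligned}
X_{aj}K_k&=X_{ak}X_{kj}-X_{kj}X_{ak}&&(i>k>j,\ a\in\{i,i'\}),\\
X_{i'c}K_k^{-1}&=X_{k'c}X_{i'k'}-X_{i'k'}X_{k'c}&&(i<k<j,\ c\in\{j,j'\}).
\end{aligned}$$
With (3.5), induction on $|i-j|$ gives $X_{ab}\in U_{\mathcal Z}$.

Put $F_{ij}=K_j^{-1}R_{ij}$ for $i>j$, and $E_{ij}=-R_{ij}K_i$ for $i<j$. The same relations read
$$F_{ij}=F_{ik}F_{kj}-v^{-1}F_{kj}F_{ik},\qquad E_{ij}=E_{ik}E_{kj}-vE_{kj}E_{ik}.$$
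These are the usual root vectors of $U_v(\mathfrak{gl}_n)$, obtained from the simple ones by Lusztig's braid operators. Their divided powers lie in the $\mathcal Z$-algebra generated by the $E_j^{(m)}$ and $F_j^{(m)}$ [Lu, §§37.1, 41.1]. ∎

Put $\|A\|=\sum(i-k)^2a_{ik}$. Write $C\prec A$ if $(\|C\|,\operatorname{tr}C^1)<(\|A\|,\operatorname{tr}A^1)$ lexicographically. This relation is well founded and ignores the diagonal of $A^0$.

**Lemma 4.3.** *For every $A\in\mathcal M^0$ there are $m_A\in U_{\mathcal Z}$ and an integral affine function $\varphi$ with*
$$m_A\in A\langle\pm v^{\varphi(\lambda)}\rangle+\sum_{C\prec A}C\langle\mathcal F\rangle .$$

*Proof.* Put $m_{ij}=X_{i'j}^{a^1_{ij}}R_{ij}^{(a^0_{ij})}$ for $i\ne j$. Let $m_A$ be the product whose factors act, by left multiplication, in this order:

1. the $K_{\bar j}^{a^1_{jj}}$, for $j=1,\dots,n$;
2. for $j=2,\dots,n$ in turn, the factors $m_{1j},m_{2j},\dots,m_{j-1,j}$;
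3. for $j=n-1,\dots,1$ in turn, the factors $m_{nj},m_{n-1,j},\dots,m_{j+1,j}$.

We compute $m_A1_\mu$ by (3.3). As in the derivation of (3.5), step 1 just makes one unit odd in each prescribed diagonal cell, up to sign.

For a chain in (3.3), put $\rho_k=\rho(b_k)$. This sequence weakly increases and then weakly decreases, from $\rho_0=i$ to $\rho_n=j$. In column $k$, the term moves one unit of the matrix $(a_{ik})$ from row $\rho_k$ to row $\rho_{k-1}$. So it changes $\|\cdot\|$ by
$$\sum_k\big((\rho_{k-1}-k)^2-(\rho_k-k)^2\big)=i^2-j^2-2i+2nj-2\sum_{k=1}^{n-1}\rho_k. \tag{4.1}$$
Call the chain that drops only in column $j$ *principal*. It changes $\|\cdot\|$ by $(i-j)^2$. We claim that every other contributing chain changes it by less.

At stage $j$ of step 2, every matrix that occurs is, inductively, upper triangular with its columns $k>j$ supported on the diagonal. The last drop lands in row $j$, so there is no drop after column $j$. All drops therefore land in rows at most $j$. Hence $(\rho_k)$ is weakly increasing, units only move upwards, and the stated shape is preserved. We have $\rho_k\ge i$ for $k<j$ and $b_k=b_n$ for $k\ge j$. If $\rho_k=i$ then $b_k=i'$, because $b_k\ge b_n>i$. The claim follows from (4.1).

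At stage $j$ of step 3, each column $k<j$ is, inductively, supported in rows at most $k$. Since all $\rho_k\ge j$, there is no drop before column $j$, and this support condition is preserved. If $\rho_k=j$ then $b_k=j$, because $b_k\le b_0<j'$. Again the claim follows from (4.1).

So, modulo matrices $C$ with $\|C\|<\|A\|$, only principal chains contribute. Along them, the cells strictly between $(j,j)$ and $(i,j)$ are empty when $m_{ij}$ acts. On empty cells $M^\pm$ is the identity matrix.

A term involving $\delta_\pm$ removes an odd diagonal entry. No later principal chain creates one, so this term leads only to matrices $C\prec A$. The remaining term applies $d_\pm$ to the cell $(j,j)$. It multiplies the cell $(i,j)$ by $y$ for $R_{ij}$, and by $\theta$ for $X_{i'j}$. All its other factors are signs independent of $\mu$ and powers of $v$ with exponents affine in $\mu$.

Since $y^m/[m]!=y^{(m)}$, the leading term of $m_A1_\mu$ is $\pm v^{\text{affine}}[A+\mu-\operatorname{co}A]$. ∎

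**Proof of Theorem B.** Let $\mathbf A=\bigoplus_AA\langle\mathcal I\rangle$. We use
$$O\langle g\rangle A\langle f\rangle=A\langle g(\lambda+\operatorname{ro}A)f\rangle,\qquad A\langle f\rangle O\langle g\rangle=A\langle g(\lambda+\operatorname{co}A)f\rangle. \tag{4.2}$$
In particular $\mathbf A$ is stable under multiplication by $K^{\mathbf j}$ on either side.

The set $U^{\rm ev}$ is a ring, by the Du–Wan theorem over $\mathbb Z[q^{\pm1}]$. Since $\partial(A+\lambda)$ is affine, Lemma 4.1 gives $U^{\rm ev}\subset\mathbf A$. Conversely, $v^{t(s-t)}{s\brack t}\in\mathbb Z[q]$ for $s\in\mathbb N$. So each $A\langle\beta_{\mathbf j,\mathbf t}\rangle$ is a monomial in $v^{\pm1}$ and the $K_i^{\pm1}$ times an element of $U^{\rm ev}$. Hence
$$\mathbf A=\sum_{\mathbf j}\mathcal ZK^{\mathbf j}U^{\rm ev}.$$
It follows that $\mathbf A\mathbf A\subset\mathbf AU^{\rm ev}\subset\mathbf A$, so $\mathbf A$ is a ring.

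Clearly $\mathbf A$ contains $K_i^{\pm1}$, ${K_i\brack m}$ and the odd generators. If $|i-j|=1$, a chain for $R_{ij}$ has exactly one drop. When $R_{ij}$ is applied repeatedly to $1_\mu$, row $j$ stays supported on the diagonal, so only the principal chain contributes. Thus $R_{ij}^{(m)}=(m\mathbf e_{ij}|0)\langle\pm v^{\text{affine}}\rangle\in\mathbf A$. By (3.5), $U_{\mathcal Z}\subset\mathbf A$.

Now let $f\in\mathcal I$. By Lemma 4.3 and (4.2), there is $g\in\mathcal I$ such that $m_AO\langle g\rangle-A\langle f\rangle$ involves only matrices $C\prec A$. This difference lies in $\mathbf A$, because $m_AO\langle g\rangle\in U_{\mathcal Z}\subset\mathbf A$. Induction on $\prec$ gives $A\langle f\rangle\in U_{\mathcal Z}$. This proves (1) and (2).

By (1), the kernel in (3) is $\bigoplus_AA\langle J\rangle$, where $J$ is the kernel of the evaluation map $\Bbbk\otimes\mathcal I\to\Bbbk^{\mathbb N^n}$. Evaluation is injective on each homogeneous component, by the triangular system in Lemma 4.1.

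Suppose that $\zeta$ does not have finite odd order. Equivalently, $\zeta\notin\langle\zeta^2\rangle$. Let $\tau_i$ be the shift $\lambda_i\mapsto\lambda_i+1$. A function in $\mathcal I$ of degree $\mathbf j$ is killed by a product of operators $\tau_i-v^m$ with $m\equiv j_i\pmod 2$. Its specialization therefore lies in a sum of joint generalized eigenspaces of the $\tau_i$, with eigenvalues in $\prod_i\zeta^{j_i}\langle\zeta^2\rangle$. These sets are disjoint for different degrees. So $J=0$.

If $\zeta$ has odd order $l$, the functions $v^{l\lambda_i}-1$ lie in $J$. Modulo the ideal they generate, every element is congruent to one of degree $0$. Hence they generate $J$. By (4.2), $K_i^l$ is central in $U_\Bbbk$, and the $K_i^l-1$ generate the kernel. ∎

## 5. Stabilization and canonical bases

### The modified form

Following [Lu, Chapter 23], put
$$\dot U=\bigoplus_{\mu\in\mathbb Z^n}U1_\mu,\qquad U1_\mu=U\Big/\sum_iU(K_i-v^{\mu_i}),\qquad\dot U_{\mathcal Z}=\sum_\mu U_{\mathcal Z}1_\mu .$$
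For $u_2$ of weight $\alpha$, the product is $(u_11_\lambda)(u_21_\mu)=\delta_{\lambda,\mu+\alpha}u_1u_21_\mu$. The natural homomorphism $\dot U\to\mathcal Q_r$ sends $u1_\mu$ to $u_r1_\mu$. Here $u_r$ is the $r$-th component of $u$, and $1_\mu=0$ in $\mathcal Q_r$ unless $\mu\in\mathbb N^n$ has sum $r$.

For $A\in\mathcal M^0$ and $\lambda\in\mathbb Z^n$ define $[A+\lambda]=A\langle1\rangle1_{\lambda+\operatorname{co}A}$. By (4.2) these elements form a basis of $\dot U$, and
$$A\langle f\rangle1_{\lambda+\operatorname{co}A}=f(\lambda)[A+\lambda]. \tag{5.1}$$
By Theorem B and Lemma 4.1(2) they form a $\mathcal Z$-basis of $\dot U_{\mathcal Z}$. Their images in $\mathcal Q_r$ are read off from the definition of $A\langle1\rangle$. This proves Theorem C(1).

Applying (5.1) to a product $A\langle1\rangle B\langle1\rangle$ also gives the stabilization property of [BLM]. If $p$ is added to all even diagonal entries, the structure constants are Laurent polynomials in $v^p$. For large $p$ they are structure constants of Schur superalgebras, and $p=0$ gives those of $\dot U$.

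### The bar involution

The assignments $v\mapsto v^{-1}$, $H_t\mapsto H_{r-t}^{-1}$, $c_t\mapsto c_{r+1-t}$ preserve the relations of $\mathcal H_r$. Let $w_0$ be the longest element of $\mathfrak S_r$. Conjugation by $H_{w_0}$ sends $H_{r-t}$ to $H_t$. It sends $c_1$ to $c_r$, because $H_{w_0}$ is $H_{r-1}\cdots H_1$ times a word in $H_2,\dots,H_{r-1}$. The composite is a ring automorphism $\psi$ with
$$\psi(v)=v^{-1},\qquad\psi(T_t)=T_t^{-1},\qquad\psi(c_r)=c_r .$$
The $T_t^{\pm1}$ and $c_r$ generate $\mathcal H_r$, already over $\mathbb Z[q^{\pm1}]$. So $\psi$ is an involution and preserves that form.

On the Hecke algebra, $\psi$ is the usual bar involution, so $\psi(e_\lambda)=e_\lambda$. Hence $\psi$ acts on $V^{\otimes r}=\bigoplus x_\lambda\mathcal H_r$. It acts on $\mathcal Q_r$ by the ring involution $\phi\mapsto\psi\circ\phi\circ\psi$. This involution fixes each $1_\lambda$, and it preserves parity and the forms over $\mathbb Z[q^{\pm1}]$ and $\mathcal Z$.

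Let the Weyl group of type $B_r$ act on words $u\in I^r$ from the right. For $t<r$, the generator $s_t$ exchanges places $t$ and $t+1$. The generator $s_r$ replaces $u_r$ by $u_r'$. On the vectors $u^*=(u_t-n-\frac12)_t\in\mathbb R^r$ this is the reflection representation, with simple roots $\epsilon_t-\epsilon_{t+1}$ and $\epsilon_r$.

Each orbit contains a unique antidominant word, namely some $1^{\lambda_1}\cdots n^{\lambda_n}$. It is thus a parabolic quotient and carries a Bruhat order. We use two standard facts about this order [BB, §§2.2, 2.5]:

- It is generated by the relations $xs_\alpha<x$, for positive roots $\alpha$ with $(x^*,\alpha)>0$.
- (Lifting.) If $s$ is simple and $x<u<us$, then $xs<us$.

Put $\hat e_u=v^{\iota(u)}e_u$, where
$$\iota(u)=\#\{t_1<t_2:\ |u_{t_1}|=1,\ \rho(u_{t_1})=\rho(u_{t_2})\}.$$
Let $V_{<u}$ be the span of the $e_x$ with $x<u$.

**Lemma 5.1.** $\psi(\hat e_u)\in\hat e_u+V_{<u}$.

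*Proof.* We induct along the Bruhat order. The minimal words give the fixed vectors $e_\lambda$. Any other word has the form $us$ with $s$ simple and $us>u$. Let $G=H_t$ if $s=s_t$ with $t<r$, and let $G=c_r$ if $s=s_r$.

Let $x\le u$. We claim that $e_xG$ is a multiple of $e_{xs}$ modulo $V_{<us}$. This is clear for $c_r$. For $H_t$, the second term of (2.2) is a multiple of $e_x\in V_{<us}$. The third term occurs only if $(x^*,\alpha)>0$ for $\alpha=\epsilon_t+\epsilon_{t+1}$, and it is a multiple of $e_{xs_\alpha s}$. In that case $xs_\alpha<x\le u$, so $xs_\alpha s<us$ by lifting. This proves the claim.

By lifting again, $V_{<u}G\subset V_{<us}$. Moreover
$$\hat e_uG\equiv\pm\hat e_{us}\pmod{V_{<us}}.$$
Indeed, the leading coefficient of $e_uG$ is $\pm1$ and $\iota(us)=\iota(u)$, except when $s$ changes $(i,i')$ into $(i',i)$. In that case the coefficient is $v$ and $\iota$ increases by one.

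By induction $V_{<us}$ is $\psi$-stable. Also $\psi(G)$ equals $G$ or $G-z$. Hence, modulo $V_{<us}$,
$$\pm\psi(\hat e_{us})\equiv\psi(\hat e_u)\psi(G)\equiv\hat e_uG\equiv\pm\hat e_{us}.\qquad∎$$

Define
$$h(A)=\sum_{i,k}\big((i-k)^2a^0_{ik}+(i'-k)^2a^1_{ik}\big).$$
This ignores the diagonal of $A^0$. Since $i'-k\ge1$, only finitely many $A\in\mathcal M^0$ have $h(A)$ below a given bound.

**Proposition 5.2.** *In $\mathcal Q_r$ we have $\psi(N_A)\in N_A+\sum_{h(C)<h(A)}\mathcal ZN_C$.*

*Proof.* Let $\mu=\operatorname{co}A$. Since $\psi(H_t-v)=H_t-v$, the involution descends to $S^\mu$. It commutes with $\Theta$, because $e_\mu$ and $[\mu_k]!$ are $\psi$-invariant. Let $L\subset S^\mu$ be the span of the $y^C$ with $h(C)<h(A)$. By induction on $h(A)$, the space $L$ is $\psi$-stable.

Let $k(t)$ be the index of the block of $\mu$ containing the place $t$. For a word $x$ put $h(x)=\sum_t(x_t-k(t))^2$. On each orbit,
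$$h(x)=\text{constant}+2(x^*,\omega),\qquad\omega_t=n+\tfrac12-k(t)>0. \tag{5.2}$$
For a positive root $\alpha$ we have $(\omega,\alpha)\ge0$. Equality holds only for $\alpha=\epsilon_{t_1}-\epsilon_{t_2}$ with $t_1,t_2$ in the same block. In particular $h$ is weakly increasing for the Bruhat order.

Let $u$ be the word whose $k$-th block is weakly increasing and contains $a^0_{ik}$ letters $i$ and $a^1_{ik}$ letters $i'$, for each $i$. Then $h(u)=h(A)$. Because the blocks are increasing, every positive root with $(u^*,\alpha)>0$ has $(\omega,\alpha)>0$. So the first step of any descending chain from $u$ strictly lowers $h$. Thus $x<u$ implies $h(x)<h(A)$.

When a word is straightened by (2.3), each term either reorders letters within a block or, by (5.2), strictly lowers $h$. Therefore $\pi_\mu(V_{<u})\subset L$.

To straighten $u$ itself, each $\theta_i$ must move left past all letters of rows $j>i$ in its block. Each such move contributes $\pm v^{-1}$ modulo $L$. Also $\iota(u)=\sum_{i,k}a^1_{ik}\sum_{l>k}a_{il}$. Consequently
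$$\pi_\mu(\hat e_u)\equiv\pm\prod_{i,k}[a^0_{ik}]!\;v^{\eta(A)}y^A\pmod L .$$
The factorials are $\psi$-invariant, so Lemma 5.1 gives $\psi(N_A)\equiv N_A\pmod L$. The coefficients lie in $\mathcal Z$ because $\psi$ preserves the $\mathcal Z$-form. ∎

**Proof of Theorem C(2).** Let $\psi$ act componentwise on $\prod\mathcal Q_r$. It inverts the $K_i$. Each of $E_j,F_j,K_{\bar n}$ is a sum of elements $[A]$ with $\eta(A)=0$ and $h(A)=1$. The matrices with $h=0$ are even and diagonal, so they have a different weight or parity. By Proposition 5.2, $\psi$ fixes $E_j,F_j,K_{\bar n}$.

These elements and the $K_i^{\pm1}$ generate $U$, so $\psi$ preserves $U$. It then preserves $U^{\rm ev}$, and hence $U_{\mathcal Z}$ by Theorem B(2). The rule $\psi(u1_\mu)=\psi(u)1_\mu$ defines an involution of $\dot U_{\mathcal Z}$ that commutes with the maps to $\mathcal Q_r$. ∎

**Proof of Theorem C(3).** For $A\in\mathcal M^0$ the function $\eta(A+\lambda)$ is integral and affine in $\lambda$. So $\mathbf N_A=\sum_{\lambda\in\mathbb N^n}N_{A+\lambda}$ lies in $U_{\mathcal Z}$. Elements of $\mathcal F$ are determined by their values on $\mathbb N^n$. Hence Proposition 5.2 and Theorem B give
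$$\psi(\mathbf N_A)\in\mathbf N_A+\sum_{h(C)<h(A)}C\langle\mathcal I\rangle .$$
By (5.1), Proposition 5.2 therefore holds in $\dot U_{\mathcal Z}$ for all $A\in\widetilde{\mathcal M}$.

For fixed column sums, only finitely many $C$ satisfy $h(C)<h(A)$. Lusztig's lemma for a unitriangular antilinear involution [Lu, Lemma 24.2.1] now gives, in both algebras, $\psi$-invariant elements
$$\{A\}\in N_A+\sum_{h(C)<h(A)}v^{-1}\mathbb Z[v^{-1}]N_C .$$
They form a basis by unitriangularity.

A $\psi$-invariant element of $\sum_Cv^{-1}\mathbb Z[v^{-1}]N_C$ is zero, since the coefficient of a term with maximal $h$ would be invariant under $v\mapsto v^{-1}$. This proves uniqueness. It also proves the assertion about $\dot U\to\mathcal Q_r$, because that map commutes with $\psi$ and sends each $N_C$ to $N_C$ or $0$.

Finally, if $A^1=0$ then $\eta(A)=0$, and $[A]$ is the standard basis element of [BLM] for the subalgebra $\dot U(\mathfrak{gl}_n)$ or its $q$-Schur quotient. On that subalgebra $\psi$ is the usual bar involution. Uniqueness identifies $\{A\}$ with the canonical basis element of [BLM]. ∎

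**Example.** For $n=2$ and $\mu=(\lambda_1+1,\lambda_2)$, formula (3.3) gives
$$K_{\bar2}F_11_\mu=N_{(\lambda|\mathbf e_{21})}+v^{-1}N_{(\lambda-\mathbf e_{22}+\mathbf e_{21}|\mathbf e_{22})}.$$
The left side is $\psi$-invariant, so it is the canonical basis element $\{\lambda|\mathbf e_{21}\}$.

## 6. Proof of Theorem D

We use Sergeev duality [Se]. At $v=1$ over $\mathbb C$, the superalgebra $\mathcal H_r$ is semisimple. Its simple supermodules are labelled by the strict partitions of $r$, and those with at most $n$ parts occur in $V^{\otimes r}$.

For $r<\binom{n+2}2$ every strict partition of $r$ has at most $n$ parts. So the action is faithful at $v=1$, and hence over $\mathbb Q(v)$. The supercommutant of $\mathcal Q_r$ thus has dimension at least $2^rr!$. It is defined by linear equations over $\mathcal Z$, whose rank cannot increase under specialization. So the supercommutant of $\mathcal Q_{r,\Bbbk}$, and with it that of $U_\Bbbk$, has dimension at least $2^rr!=\dim\mathcal H_{r,\Bbbk}$.

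It remains to show that $\mathcal H_{r,\Bbbk}$ does not act faithfully. Let $m=nl$, $x=\sum_{w\in\mathfrak S_m}T_w$ and $c=\sum_{t=1}^mq^{m-t}c_t$. We have $(H_t-v)x=0$ for $t<m$. Since $[2]\ne0$ in $\Bbbk$, straightening by (2.3) is valid over $\Bbbk$. Hence $V_\Bbbk^{\otimes m}x$ is spanned by the vectors $e_ux$ with
$$u=1^{s_1}(1')^{p_1}\cdots n^{s_n}(n')^{p_n},\qquad p_i\in\{0,1\}.$$

If some $s_i\ge l$, factor out of $x$, on the left, the symmetrizer of $l$ consecutive places carrying the letter $i$. This shows that $e_ux$ is a multiple of $[l]!=0$. As $m=nl$, the only remaining word has all $s_i=l-1$ and all $p_i=1$. So $V_\Bbbk^{\otimes m}x$ is spanned by a single homogeneous vector.

By [DW, Lemma 4.1], $xc=\big(\sum_tq^{t-1}c_t\big)x$, so this space is stable under $c$. Since $c$ is odd, it kills the space. Thus the nonzero element $xc$ acts as zero on $V_\Bbbk^{\otimes m}$, and by (2.1) on $V_\Bbbk^{\otimes r}$.

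Finally, $(n+1)(n+2)-2nl=n(n+3-2l)+2$ is positive for $n\ge2l-3$, so $r=nl$ is then allowed. ∎
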